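\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\We}{W_{\mathrm{eff}}}
\newcommand{\av}[1]{\langle #1\rangle_N}
\newcommand{\im}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Convergence and Spurious Buckling of the\\ FFT-based Galerkin Method at Finite Strains}
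\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moulinec--Suquet scheme for periodic cell problems is a Galerkin method with trigonometric polynomials of degree $n$ and the trapezoidal rule on $N=2n+1$ points per direction. It is known to converge for linear materials, and it is used routinely at finite strains. We show that at finite strains it is inconsistent. For a smooth connected hyperelastic skeleton filled with a phase that is $\rho$ times softer, the scheme converges for strains up to the order $1/\rho$, and this order is sharp. Beyond it, for every loading direction or its opposite, the computed effective energy stays below the exact one by a fixed fraction as $N\to\infty$, and the unique exact minimizer is unstable on the grid. The fraction can be arbitrarily close to one. We also determine how much quadrature is needed to restore convergence. A range of convergence independent of $\rho$ is obtained if and only if $N-2n\to\infty$. At arbitrary strains in dimension $d$, under standard growth conditions, the method is consistent for all polyconvex energies if and only if $N-dn\to\infty$, and for all quasiconvex energies if and only if $N/n\to\infty$.
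\end{abstract}

\section{Introduction}

The response of a periodic hyperelastic cell $Y=\R^d/\Z^d$ to a mean deformation gradient $\Fb$ is described by the cell problem
\begin{equation}\label{eq:cell}
\We(\Fb)=\inf_u\cW(u),\qquad \cW(u)=\int_Y W\bigl(x,\Fb+\nabla u(x)\bigr)\,dx .
\end{equation}
Here $W$ is the stored energy density and $u\in W^{1,1}(Y;\R^d)$ is the periodic fluctuation of the deformation. When the microstructure is given as an image, the problem is commonly solved by the Fast Fourier Transform (FFT) scheme of Moulinec and Suquet~\cite{MS}.

Vond\v{r}ejc, Zeman and Marek~\cite{VZM} identified this scheme as a Galerkin method with numerical integration. The fluctuation is a trigonometric polynomial of degree $n$, and integrals are replaced by means over a grid with $N=2n+1$ points per direction. They proved convergence for linear scalar problems with regular coefficients. Schneider extended this to discontinuous coefficients and mildly nonlinear laws~\cite{S15}, and later obtained rates for composites~\cite{S23}. Ye and Chung~\cite{YC} analyzed the scheme together with its finite difference variants.

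The same discretization was carried over to finite strains by Lahellec et al.~\cite{LMMS}. It underlies the crystal plasticity solver of Eisenlohr et al.~\cite{EDLR} and the Newton--Krylov methods of Kabel et al.~\cite{KBS} and de Geus et al.~\cite{dG}; see~\cite{S21} for a survey. The available theory does not apply there. It relies on pointwise coercivity of the material law, which a frame-indifferent material does not have under compression. A stressed body is stable because its deformation gradient is compatible, and it is not clear that the \emph{grid values} of a gradient retain enough of this compatibility. To our knowledge, it has remained open whether the finite-strain scheme converges.

We show that in general it does not, and we determine when it does. The cause is a family of trigonometric displacements whose gradient is an infinitesimal rotation at every grid point of a stiff phase, while their strain is seen only in a soft phase. These modes buckle once a compressive stress in the stiff phase reaches the order of the modulus of the \emph{soft} one. This happens at a fixed finite contrast, for smooth interfaces and standard laws such as the neo-Hookean one, at loads for which the exact problem has a unique stable minimizer. Refining the grid does not help.

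After the preliminaries, Section~\ref{sec:cell} solves the cell problem for a range of strains independent of the contrast. Section~\ref{sec:disc} contains the main result, Theorem~\ref{thm:main}. It gives the sharp order of the strain up to which the scheme converges, and shows that discarding a vanishing fraction of the Fourier modes removes the dependence on the contrast. Section~\ref{sec:large} treats arbitrary strains, and Theorem~\ref{thm:class} gives necessary and sufficient conditions on the quadrature for polyconvex and quasiconvex energies. Conclusions and a comparison with earlier work follow in Sections~\ref{sec:concl} and~\ref{sec:comp}. Two auxiliary results are proved in the appendices.

\section{Notation and preliminaries}

We identify $Y$ with $[0,1)^d$ and write $e_1,\dots,e_d$ for the coordinate vectors. Matrices carry the inner product $A:B=\tr(A^TB)$ and its norm $|A|$. We set
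\[
\cE(F)=\tfrac12(F^TF-I),\qquad \omega(H)=\dist^2\bigl(I+H,SO(d)\bigr),\qquad \cN(H)=(\tr H)^2-\tr(H^2).
\]
The function $\cN$ is a linear combination of $2\times2$ minors. A function on $\R^{d\times d}$ is \emph{polyconvex of order $r$} if it is a convex function of the minors of order at most $r$. Thus order $1$ means convex and order $d$ means polyconvex. A function $U$ is \emph{quasiconvex} if $\int_YU(A+\nabla v)\ge U(A)$ for all matrices $A$ and all smooth periodic $v$.

We use the following known results.

\begin{itemize}
\item[(F1)] Let $M$ be a minor of order $r\le p$. Then $\int_YM(A+\nabla v)=M(A)$ for $v\in W^{1,p}(Y;\R^d)$. If $v_n\rightharpoonup v$ in $W^{1,p}$, then $M(A+\nabla v_n)\to M(A+\nabla v)$ in distributions~\cite[Ch.~8]{Dac}.

\item[(F2)] Let $U$ be continuous, with $-C\le U\le C(1+|\cdot|^p)$. Its envelope $QU(A)=\inf_v\int_YU(A+\nabla v)$ is quasiconvex. If $U$ is quasiconvex, then $|U(A)-U(B)|\le C(1+|A|+|B|)^{p-1}|A-B|$, and its integral over a cube is weakly lower semicontinuous in $W^{1,p}$~\cite[Chs.~2, 5, 6, 8]{Dac}.

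\item[(F3)] Let $D$ be a bounded connected Lipschitz domain. For every $y\in H^1(D;\R^d)$ there is $R\in SO(d)$ with $\|\nabla y-R\|_{L^2(D)}\le C_D\|\dist(\nabla y,SO(d))\|_{L^2(D)}$~\cite{FJM}.

\item[(F4)] Let $K_1,K_2$ be disjoint compact sets of matrices that are incompatible: every gradient Young measure on a connected domain that is supported in $K_1\cup K_2$ is supported a.e.\ in $K_1$ or a.e.\ in $K_2$. Then, for $D$ and $y$ as in (F3),
\[
\min_{i=1,2}\|\dist(\nabla y,K_i)\|_{L^2(D)}\le C\|\dist(\nabla y,K_1\cup K_2)\|_{L^2(D)} ;
\]
see~\cite{DLS}, which builds on an argument of Ball and James~\cite{BJ}.

\item[(F5)] For symmetric $S\in\R^{2\times2}$, let $f_+(S)=\det S$ if $S$ is positive definite, and $f_+(S)=0$ otherwise. Then the mean of $f_+(S+\nabla^2\psi)$ is at least $f_+(S)$ for every periodic $\psi\in H^2$~\cite{Sv}.
\end{itemize}

The letters $c$ and $C$ denote positive constants whose values may change. In Sections~\ref{sec:cell} and~\ref{sec:disc} they never depend on the contrast $\rho$, the strain $\eps$, or the discretization.

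\section{Variational formulation of cell problem}\label{sec:cell}

\subsection{Problem setting}

Let $d\in\{2,3\}$. We consider a stiff skeleton $\Omega_1$ and a soft phase $\Omega_2$ under the following assumptions.
\begin{itemize}
\item[(A1)] The cell is the disjoint union of two nonempty open sets $\Omega_1,\Omega_2$ and their common smooth boundary $\Sigma$. The periodic extension of $\Omega_1$ to $\R^d$ is connected.
\item[(A2)] The densities $W_1,W_2:\R^{d\times d}\to[0,\infty]$ are lower semicontinuous and smooth near $I$. They satisfy $W_i(I)=0$, $W_i(RF)=W_i(F)$ for $R\in SO(d)$, and $W_i(F)\ge c\dist^2(F,SO(d))$.
\end{itemize}
These assumptions cover soft inclusions in a matrix as well as filled open-cell foams. An admissible density is the neo-Hookean one,
\[
\tfrac12(|F|^2-d)-\ln\det F+\tfrac\lambda2(\ln\det F)^2,\qquad\lambda\ge0,
\]
extended by $+\infty$ for $\det F\le0$.

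Given a contrast $\rho\ge1$, we put $W(x,\cdot)=W_1$ and $\mu(x)=1$ in $\Omega_1$, and $W(x,\cdot)=W_2/\rho$ and $\mu(x)=1/\rho$ elsewhere. By frame indifference it suffices to consider loads
\[
\Fb=I+\eps E,\qquad \eps>0,\qquad E\ \text{symmetric, of spectral norm one}.
\]

Let $\mathbb{C}_i=D^2W_i(I)$. Near $I$ we have $W_i(F)=V_i(\cE(F))$, where $V_i(\cE)=W_i(\sqrt{I+2\cE})$. The function $V_i$ is smooth and uniformly convex near $0$, with $DV_i(0)=0$ and $D^2V_i(0)=\mathbb{C}_i$.

We also need the linear elastic stress of the bare skeleton, $\sigma^E=\mathbb{C}_1(E+\nabla u^E)$. Here $u^E$ is periodic, $\Div\sigma^E=0$ in $\Omega_1$, and $\sigma^E\nu=0$ on $\Sigma$, with $\nu$ the normal. By elliptic regularity, $\sigma^E$ is smooth up to $\Sigma$ and analytic in $\Omega_1$. It does not vanish identically. Otherwise $Ex+u^E$ would be an infinitesimal rigid motion of the connected periodic skeleton, and $E$ would be skew.

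\begin{definition}\label{def:comp}
Let $\Omega^\alpha$ be the open set of points of $\Omega_1$ whose line parallel to $e_\alpha$ meets $\Omega_2$. The direction $E$ is \emph{compressive} if, for some $\alpha$ and some unit vector $\eta\perp e_\alpha$, the function $\sigma^E:(e_\alpha\otimes e_\alpha+\eta\otimes\eta)$ is negative somewhere in $\Omega^\alpha$.
\end{definition}

In the plane, for instance, it is enough that the hoop stress be negative at one point of $\Sigma$.

\begin{lemma}\label{lem:sign}
For every $E$, at least one of $E$ and $-E$ is compressive.
\end{lemma}

\begin{proof}
Some coordinate line crosses $\Sigma$ transversally, so we may assume $\Omega^1\neq\emptyset$. Suppose that neither direction is compressive, and write $\sigma=\sigma^E$. By analyticity, $\sigma_{11}+\eta\cdot\sigma\eta=0$ throughout $\Omega_1$ for all unit $\eta\perp e_1$. Hence $\sigma_{\beta\gamma}=-\sigma_{11}\delta_{\beta\gamma}$ for $\beta,\gamma\ge2$.

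Extended by zero, $\sigma$ is divergence-free on $Y$. Therefore
\[
\partial_1\sigma_{11}+\sum_{\beta\ge2}\partial_\beta\sigma_{1\beta}=0,\qquad \partial_1\sigma_{1\beta}=\partial_\beta\sigma_{11}\quad(\beta\ge2).
\]
It follows that $\sigma_{11}$ is harmonic on $Y$. It is thus constant, and zero because it vanishes in $\Omega_2$. Then $\partial_1\sigma=0$, so $\sigma$ vanishes in $\Omega^1$, and by analyticity in all of $\Omega_1$. This is a contradiction.
\end{proof}

\subsection{Rigidity}

Define the excess $X_i(F,H)=W_i(F+H)-W_i(F)-DW_i(F):H$. For $F$ near $I$ and $H$ small, Taylor's formula for $V_i$ gives
\begin{equation}\label{eq:excess}
c|\Delta|^2\le X_i(F,H)-\tfrac12DV_i(\cE(F)):H^TH\le C|\Delta|^2,
\end{equation}
where $\Delta=\cE(F+H)-\cE(F)=\sym(F^TH)+\frac12H^TH$.

\begin{lemma}\label{lem:point}
For all $H\in\R^{d\times d}$, and all $F$ with $\tau=|F-I|$ sufficiently small,
\begin{align}
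X_i(F,H)&\ge c\,\omega(H)-C\tau|H|^2,\label{eq:weier}\\
|H|^2&\le2\cN(H)+C\omega(H).\label{eq:null}
\end{align}
\end{lemma}

\begin{proof}
For small $H$ we have $\Delta=\cE(I+H)+O(\tau|H|)$ and $|\cE(I+H)|^2\ge\omega(H)/4$. Since $|DV_i(\cE(F))|\le C\tau$, inequality \eqref{eq:weier} follows from \eqref{eq:excess}. If $|H|$ is bounded below, it follows from the bounds $W_i(F+H)\ge c(\omega(H)/2-\tau^2)$, $W_i(F)\le C\tau^2$ and $|DW_i(F)|\le C\tau$.

For a rotation $R$ by the angle $\theta$, a direct computation gives $\cN(R-I)=4(1-\cos\theta)=|R-I|^2$. Write $H=R-I+G$ with $|G|^2=\omega(H)$. As $\cN-|\cdot|^2$ is a quadratic form,
\[
\cN(H)-|H|^2\ge-C(|H||G|+|G|^2)\ge-\tfrac12|H|^2-C|G|^2 ,
\]
which is \eqref{eq:null}.
\end{proof}

The next estimate involves the skeleton alone. The zero matrix is included in the set $K$ because, in three dimensions, minors of order two do not separate it from the rotations.

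\begin{lemma}\label{lem:rigid}
Let $K=SO(d)\cup\{0\}$. For all $v\in H^1(Y;\R^d)$,
\[
\int_{\Omega_1}|\nabla v|^2\le C\int_{\Omega_1}\dist^2(I+\nabla v,K).
\]
\end{lemma}

\begin{proof}
We first check that $SO(d)$ and $\{0\}$ are incompatible. Consider a gradient Young measure supported in $K$, with barycenter $\nabla y$. The inequality $|F|^d\ge d^{d/2}\det F$ holds for all matrices, with equality on $K$. Since the measure commutes with $\det$, equality holds in Jensen's inequality for the strictly convex function $|\cdot|^d$. Thus the measure is a Dirac mass a.e., and $\nabla y\in K$. On $K$ we have $\cof F=F$, so $y$ is harmonic. Its gradient is then continuous and stays in one of the two sets.

By (F3) and (F4), the estimate (F3) therefore holds with $K$ in place of $SO(d)$. By (A1), we can choose finitely many bounded connected Lipschitz subdomains of the periodic skeleton whose projections cover $\Omega_1$, and whose union $D$ is connected and contains a ball $B$ and all the balls $B+e_\alpha$. Put $y=x+v$ and $\delta=\|\dist(\nabla y,K)\|_{L^2(\Omega_1)}$. Apply the estimate and Poincar\'e's inequality on each subdomain, and compare the results on the overlaps. This yields a matrix $R$ and a vector $b$ with $\|y-Rx-b\|_{H^1(D)}\le C\delta$. Finally, $y(x+e_\alpha)-y(x)=e_\alpha$ on $B$, so $|R-I|\le C\delta$.
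\end{proof}

\subsection{Existence and uniqueness of solution}

\begin{proposition}\label{prop:exact}
There are $\rho_0,\eps_0>0$ such that, for $\rho\ge\rho_0$ and $\eps\le\eps_0$, problem \eqref{eq:cell} has a minimizer $u$ that is unique up to a constant. The field $F=\Fb+\nabla u$ is uniformly continuous in each phase, the stress $S=DW(\cdot,F)$ is divergence-free, and
\begin{equation}\label{eq:exp}
|F-I|\le C\eps\ \text{ in }Y,\qquad |DV_1(\cE(F))-\eps\sigma^E|\le C\eps(\eps+1/\rho)\ \text{ in }\Omega_1 .
\end{equation}
Moreover, $c\eps^2\le\We(\Fb)\le C\eps^2$.
\end{proposition}

\begin{proof}
An equilibrium with the stated continuity and with \eqref{eq:exp} is constructed in Appendix~\ref{app:reg}. Any competitor of finite energy has the form $u+v$ with $v\in H^1(Y;\R^d)$. By \eqref{eq:null} and (F1), $\int_Y|\nabla v|^2\le C\int_Y\omega(\nabla v)$. Dividing this by $\rho$ and adding Lemma~\ref{lem:rigid}, we get $\int_Y\mu|\nabla v|^2\le C\int_Y\mu\,\omega(\nabla v)$. Since $\int_YS:\nabla v=0$, inequality \eqref{eq:weier} gives
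\[
\cW(u+v)-\cW(u)\ge(c-C\eps)\int_Y\mu|\nabla v|^2 .
\]
This proves minimality and uniqueness. The bounds on $\We$ follow from \eqref{eq:exp}, because $V_1\ge c|DV_1|^2$ near $0$ and $\|\sigma^E\|_{L^2(\Omega_1)}\ge c$.
\end{proof}

\section{Discretization}\label{sec:disc}

\subsection{Trigonometric polynomials}

Let $\cT_n$ be the space of $\R^d$-valued trigonometric polynomials of degree at most $n$ in each variable. For $N\ge2n+1$, write $\av{f}$ for the mean of $f$ over the grid $N^{-1}\Z^d/\Z^d$. Then
\begin{equation}\label{eq:exact}
\av{f}=\int_Yf\qquad\text{for trigonometric polynomials $f$ of degree less than }N.
\end{equation}
In particular, $\av{|\nabla v|^2}=\|\nabla v\|_{L^2}^2$ for $v\in\cT_n$.

\begin{definition}
The Galerkin approximation of \eqref{eq:cell} with numerical integration is
\[
W_{n,N}(\Fb)=\min_{v\in\cT_n}\cW_N(v),\qquad\cW_N(v)=\av{W(\cdot,\Fb+\nabla v)} .
\]
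A \emph{discretization} is a sequence of pairs $(n,N)$ with $n\to\infty$ and $N\ge2n+1$. We call $N-2n$ its \emph{gap}.
\end{definition}

The minimum exists by lower semicontinuity and coercivity. For gap $1$, the stationarity condition of $\cW_N$ is the finite-strain Moulinec--Suquet system, in the form derived in~\cite{dG} from~\cite{VZM}. Gap $2$ describes an even grid with the Nyquist modes removed. The terms $o(1)$ below refer to $n\to\infty$ with all other data fixed.

Fix $\rho\ge\rho_0$ and $\eps\le\eps_0$. Let $u_n\in\cT_n$ be the Fej\'er mean of the exact solution $u$, and set $F_n=\Fb+\nabla u_n$ and $S_n=DW(\cdot,F_n)$. The Fej\'er kernel is a positive approximate identity. Hence $|F_n-I|\le C\eps$, and $F_n\to F$ locally uniformly off $\Sigma$. Grid means of phasewise continuous functions of $(x,F_n)$ therefore converge to the corresponding integrals.

\begin{lemma}\label{lem:consist}
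We have $\cW_N(u_n)\to\We(\Fb)$. If $v_n\in\cT_n$ and $\nabla v_n$ is bounded in $L^2$, then $\av{S_n:\nabla v_n}\to0$.
\end{lemma}

\begin{proof}
The first claim was just observed. For the second, let $\tilde S$ be a fixed partial Fourier sum of $S$. It is divergence-free, so $\av{\tilde S:\nabla v_n}=0$ for large $n$ by \eqref{eq:exact}. Moreover, $\av{|S_n-\tilde S|^2}\to\|S-\tilde S\|_{L^2}^2$, which is as small as we wish.
\end{proof}

\subsection{Discrete rigidity}

The proof of Proposition~\ref{prop:exact} rests on rigidity of the skeleton. This property survives on the grid when the gap tends to infinity.

\begin{lemma}\label{lem:drigid}
For every $v\in\cT_n$,
\begin{equation}\label{eq:dr1}
\av{|\nabla v|^2}\le C\av{\omega(\nabla v)} .
\end{equation}
If $N-2n\to\infty$, $v_n\in\cT_n$, and $\nabla v_n$ is bounded in $L^2$, then
\begin{equation}\label{eq:dr2}
\av{\mu|\nabla v_n|^2}\le C\av{\mu\,\omega(\nabla v_n)}+o(1).
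\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\cN(\nabla v)$ has degree at most $2n<N$, so its grid mean is zero. Thus \eqref{eq:null} implies \eqref{eq:dr1}.

Given \eqref{eq:dr1}, it suffices to prove \eqref{eq:dr2} with the indicator $1_{\Omega_1}$ in place of $\mu$, and we may pass to subsequences. For a grid function $f$, let $[f]$ be the measure $N^{-d}\sum_xf(x)\delta_x$. We may assume that $v_n\rightharpoonup v$ in $H^1$ and that, as measures,
\[
[1_{\Omega_1}\omega(\nabla v_n)]\rightharpoonup\mathsf{m},\qquad[1_{\Omega_1}|\nabla v_n|^2]\rightharpoonup\mathsf{q}.
\]
We have to show that $\mathsf{q}(Y)\le C\mathsf{m}(Y)$. Let $m$ be the density of the absolutely continuous part of $\mathsf{m}$.

Let $M$ be a minor of order at most two and $\varphi$ a fixed trigonometric polynomial. Since the gap tends to infinity, \eqref{eq:exact} eventually applies to $\varphi M(\nabla v_n)$. The measures $[M(\nabla v_n)]$ have bounded mass, so (F1) gives
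\begin{equation}\label{eq:minors}
[M(\nabla v_n)]\rightharpoonup M(\nabla v)\,dx .
\end{equation}

Put $\Phi(A)=\cof A-A$ if $d=3$, and $\Phi(A)=(\cof A-A,\det A-1)$ if $d=2$. On bounded sets, $\dist(A,K)\le C|\Phi(A)|$. Indeed, both sides are invariant under left and right multiplication by rotations, so we may take $A=\operatorname{diag}(\lambda_i)$. For $d=3$, the zeros of
\[
(\lambda_2\lambda_3-\lambda_1,\ \lambda_1\lambda_3-\lambda_2,\ \lambda_1\lambda_2-\lambda_3)
\]
are the origin and the sign vectors with product one. For $d=2$, the zeros of $(\lambda_2-\lambda_1,\lambda_1\lambda_2-1)$ are $\pm(1,1)$. All these zeros lie in $K$, and the Jacobian is nonsingular at each of them.

Conversely, $\Phi$ is a quadratic polynomial vanishing on $SO(d)$. Hence, for every $t>0$,
\[
|\Phi(I+H)|\le C\bigl(t+(1+t^{-1})\omega(H)\bigr),\qquad|I+H|\le C+t+t^{-1}\omega(H).
\]
Pass to the limit in $\Omega_1$ by \eqref{eq:minors}, take absolutely continuous parts, and optimize over rational $t$. We obtain
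\[
|\Phi(I+\nabla v)|\le C(\sqrt m+m),\qquad|I+\nabla v|\le C(1+\sqrt m)\qquad\text{a.e.\ in }\Omega_1 .
\]
Treating $m\le1$ and $m>1$ separately, we find $\dist^2(I+\nabla v,K)\le Cm$. Lemma~\ref{lem:rigid} now gives $\int_{\Omega_1}|\nabla v|^2\le C\mathsf{m}(\Omega_1)$. By \eqref{eq:null} and \eqref{eq:minors},
\[
\mathsf{q}(\Omega_1)\le2\int_{\Omega_1}\cN(\nabla v)+C\mathsf{m}(\Omega_1)\le C\mathsf{m}(\Omega_1).
\]
Finally, $|H|^2\le2\omega(H)+C$ and $\Sigma$ has zero volume, so $\mathsf{q}(\Sigma)\le2\mathsf{m}(\Sigma)$. As $\mathsf{q}(\Omega_2)=0$, the proof is complete.
\end{proof}

With a fixed gap the skeleton is no longer rigid. Its grid points can rotate back and forth without strain, with an essentially arbitrary amplitude.

\begin{lemma}\label{lem:rot}
Let $N=2n+g$ with $g\ge1$ fixed, and let $\eta\perp e_1$ be a unit vector. Set
\[
J=\eta\otimes e_1-e_1\otimes\eta,\qquad\phi(x)=\tfrac\pi2N\eta\cdot x+\tfrac\pi4 .
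\]
Let $f\in L^4(\Omega_1)$ vanish outside $\Omega^1$, and let $\vartheta>0$. Then there are a smooth function $a$ on $[0,1]^d$ with $\|a-f\|_{L^4(\Omega_1)}<\vartheta$, and $w_n\in\cT_n$ with uniformly bounded gradients, such that
\begin{equation}\label{eq:rot}
\nabla w_n(x)=(-1)^{Nx_1}a(x)\cos\phi(x)\,J+O(1/N)\qquad\text{at all grid points }x\in\Omega_1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$. By linearity and density, we may assume that $f$ is the restriction to $\Omega_1$ of a product $f_1(x_1)\chi(x')$, where $\chi\in C_c^\infty((0,1)^{d-1})$ and $T\times\operatorname{supp}\chi\subset\Omega_2$ for an open interval $T\subset(0,1)$. By Lemma~\ref{lem:runge} in Appendix~\ref{app:runge}, there is a series
\begin{equation}\label{eq:zeta}
\zeta(s)=\sum_{j\ge0}\zeta_je^{-2\pi\im(g/2+j)s}
\end{equation}
with rapidly decaying coefficients that is real on $[0,1]\setminus T$, and as close to $f_1$ in $L^4([0,1]\setminus T)$ as we wish. We take $a(x)=\RE\zeta(x_1)\,\chi(x')$.

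The function $Z(s)=e^{\im\pi Ns}\zeta(s)$ is $1$-periodic, with frequencies $n-j$, $j\ge0$. It satisfies $Z'=\im\pi NZ+O(1)$. Define
\[
w(x)=\frac{\chi(x')}{\pi N}\Bigl(\IM Z(x_1)\cos\phi\;\eta-2\RE Z(x_1)\sin\phi\;e_1\Bigr).
\]
Differentiation gives
\[
\nabla w=\chi\Bigl(\RE Z\,\cos\phi\;J+\IM Z\,\sin\phi\;\bigl(2e_1\otimes e_1-\tfrac12\eta\otimes\eta\bigr)\Bigr)+O(1/N).
\]
At grid points, $Z(x_1)=(-1)^{Nx_1}\zeta(x_1)$. If such a point lies in $\Omega_1$ and $\chi(x')\ne0$, then $x_1\notin T$, so $\IM Z(x_1)=0$. This proves \eqref{eq:rot} for $w$.

Let $w_n$ be the Fourier truncation of $w$ to degree $n$. In $x_1$, the truncation removes only the terms with $j>2n$. In $x'$, the Fourier coefficients decay rapidly away from $\pm N\eta/4$, and $N/4=n/2+O(1)$. Hence $w_n-w$ tends to zero in $C^1$ faster than any power of $1/N$.
\end{proof}

\subsection{Convergence and spurious buckling}

We say that a discretization \emph{converges} at $\Fb$ if $W_{n,N}(\Fb)\to\We(\Fb)$ and the gradients of the discrete minimizers converge to $\nabla u$ in $L^2$.

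\begin{theorem}\label{thm:main}
Let \textup{(A1)} and \textup{(A2)} hold. There is $c_0\in(0,\eps_0]$ such that the following statements hold for all $\rho\ge\rho_0$ and $\Fb=I+\eps E$.
\begin{itemize}
\item[(i)] If $\eps\le c_0/\rho$, every discretization converges.

\item[(ii)] If $\eps\le c_0$, every discretization with $N-2n\to\infty$ converges.

\item[(iii)] Let $N=2n+g$ with $g$ fixed, and let $E$ be compressive. There are $c_1,C_1>0$, independent of $\rho$ and $\eps$, such that for $C_1/\rho\le\eps\le c_1$,
\[
\limsup_{n\to\infty}W_{n,N}(\Fb)\le(1-c_1)\,\We(\Fb).
\]
In the same range the exact solution is unstable on the grid, in the following sense. Let $\tilde u_n\in\cT_n$ satisfy $\nabla\tilde u_n\to\nabla u$ in $L^2$, and let the grid values of $\Fb+\nabla\tilde u_n$ stay in a compact set near which $W_1$ and $W_2$ are $C^2$. Then the Hessian of $\cW_N$ at $\tilde u_n$ has a negative eigenvalue for all large $n$.

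\item[(iv)] Let $N=2n+g$ with $g$ fixed, let every line parallel to $e_1$ meet $\Omega_2$, and let $E=-e_1\otimes e_1-e_2\otimes e_2$. For every $\theta>0$ there is $C_\theta$ such that for $C_\theta/\rho\le\eps\le1/C_\theta$,
\[
\limsup_{n\to\infty}W_{n,N}(\Fb)\le\theta\,\We(\Fb).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) and (ii). Write a discrete minimizer as $u_n+v_n$. Its energy is at most $\cW_N(u_n)$, so $\nabla v_n$ is bounded in $L^2$ by (A2). From \eqref{eq:weier} and Lemma~\ref{lem:consist},
\[
0\ge\cW_N(u_n+v_n)-\cW_N(u_n)\ge c\av{\mu\,\omega(\nabla v_n)}-C\eps\av{\mu|\nabla v_n|^2}+o(1).
\]
In case (i), by \eqref{eq:dr1}, the right-hand side is at least $(c/\rho-C\eps)\|\nabla v_n\|_{L^2}^2+o(1)$. In case (ii), by \eqref{eq:dr2}, it is at least $(c-C\eps)\av{\mu|\nabla v_n|^2}+o(1)$. For small $c_0$, we conclude in both cases that $\nabla v_n\to0$ in $L^2$ and that the difference of energies tends to zero. Lemma~\ref{lem:consist} gives the claim.

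(iii). Relabel the axes so that $\alpha=1$ in Definition~\ref{def:comp}, and put $\Pi=e_1\otimes e_1+\eta\otimes\eta=J^TJ$. Apply Lemma~\ref{lem:rot} to the indicator of a nonempty open subset of $\Omega^1$ on which $\sigma^E:\Pi<0$. For small $\vartheta$ we obtain
\[
\gamma:=-\frac14\int_{\Omega_1}a^2\,\sigma^E:\Pi>0 .
\]
The functions $a$ and $w_n$ do not depend on $\rho$ or $\eps$, and constants may now depend on them.

Let $H=t\nabla w_n$, with $t>0$ below a small constant. At grid points outside $\Omega_1$, the excess of $W$ is at most $Ct^2/\rho$. At grid points in $\Omega_1$, the matrix $H$ is skew up to $O(t/N)$. Thus, in \eqref{eq:excess} with $F=F_n$,
\[
|\Delta|\le C(\eps t+t^2+t/N),\qquad H^TH=t^2\bigl(a^2\cos^2\phi\;\Pi+O(1/N)\bigr).
\]
At the grid point $k/N$ we have $\cos^2\phi=\frac12-\frac12\sin(\pi\eta\cdot k)$. Since $\eta\notin2\Z^d$, the second term averages to zero against every Riemann integrable function. By \eqref{eq:exp}, it follows that
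\[
\tfrac12\av{1_{\Omega_1}a^2\cos^2\phi\;DV_1(\cE(F_n)):\Pi}\le-\gamma\eps+C\eps(\eps+1/\rho)+o(1).
\]
Summing the upper bound in \eqref{eq:excess} over the grid, we arrive at
\begin{equation}\label{eq:buckle}
\cW_N(u_n+tw_n)-\cW_N(u_n)-t\av{S_n:\nabla w_n}\le t^2\Bigl(-\gamma\eps+C\eps^2+\frac C\rho+o(1)\Bigr)+Ct^4,
\end{equation}
where $o(1)$ does not depend on $t$.

If $C_1/\rho\le\eps\le c_1$ with $C_1$ large and $c_1$ small, the bracket is at most $-\gamma\eps/2$ for large $n$. Choose $t^2=\gamma\eps/(4C)$. By Lemma~\ref{lem:consist},
\[
\limsup W_{n,N}(\Fb)\le\We(\Fb)-c\eps^2 .
\]
Since $\We(\Fb)\le C\eps^2$, the first claim follows after decreasing $c_1$.

Letting $t\to0$ in \eqref{eq:buckle} gives $D^2\cW_N(u_n)[w_n,w_n]\le-\gamma\eps$ for large $n$. By \eqref{eq:exact}, $\av{|\nabla\tilde u_n-\nabla u_n|^2}\to0$. The tensors $D^2W_i$ are bounded and uniformly continuous on a compact set containing all the relevant grid values, and $\nabla w_n$ is bounded. Hence replacing $u_n$ by $\tilde u_n$ changes this second derivative by $o(1)$, and it remains negative.

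(iv). Now $\Omega^1=\Omega_1$. Apply Lemma~\ref{lem:rot} with $f=1$, $\eta=e_2$ and $\vartheta<1$. Then $E=-\Pi$, and $\cos^2\phi=\frac12$ on the whole grid. We test with $2\sqrt\eps\,w_n$. Up to $O(1/N)$, the deformation gradient at the grid points of $\Omega_1$ is
\[
A=I-\eps\Pi\pm\sqrt{2\eps}\,aJ,\qquad\text{for which}\qquad\cE(A)=\bigl(\eps(a^2-1)+\tfrac12\eps^2\bigr)\Pi .
\]
At the other grid points it is within $C_\vartheta\sqrt\eps$ of $I$. Since $\|a^2-1\|_{L^2(\Omega_1)}\le C\vartheta$, we obtain, for $\eps$ small in terms of $\vartheta$,
\[
\limsup W_{n,N}(\Fb)\le C\eps^2(\vartheta^2+\eps^2)+C_\vartheta\,\eps/\rho ,
\]
with $C$ independent of $\vartheta$. As $\We(\Fb)\ge c\eps^2$, it remains to choose first $\vartheta$ small and then $C_\theta$ large.
\end{proof}

By Lemma~\ref{lem:sign}, part (iii) applies to every geometry and every pair of laws satisfying (A1) and (A2), and to one of the two senses of every loading direction. Thus the order $1/\rho$ in (i) is always sharp for the Moulinec--Suquet scheme. The statement on the Hessian shows that the failure also concerns local minimizers: a solver that remains close to the exact solution must stop at an unstable discrete equilibrium.

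If a gap does not tend to infinity, it is constant along a subsequence. Consequently, \emph{a discretization converges on a range of strains independent of the contrast if and only if $N-2n\to\infty$}. For example, on a given grid it suffices to discard the $\lceil\log N\rceil$ highest frequencies in each direction, which only changes the Fourier multiplier of the scheme.

\section{Large strains}\label{sec:large}

We now drop the restriction on the load and allow any $d\ge2$. We call $W$ \emph{admissible} if the cell is divided into finitely many Jordan measurable phases, on each of which $W(x,\cdot)$ is a fixed continuous function $W_i$, and if for some $p>1$
\begin{equation}\label{eq:growth}
c|F|^p-C\le W_i(F)\le C(1+|F|^p).
\end{equation}
A discretization is \emph{consistent} for $W$ if $W_{n,N}(\Fb)\to\We(\Fb)$ for every $\Fb$.

\subsection{Necessary and sufficient quadrature}

\begin{theorem}\label{thm:class}
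Let $1\le r\le d$.
\begin{itemize}
\item[(i)] A discretization is consistent for all admissible densities that are polyconvex of order $r$, with $p>r$, if and only if $N-rn\to\infty$.
\item[(ii)] A discretization is consistent for all admissible quasiconvex densities if and only if $N/n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} For a fixed trigonometric polynomial $v$ we have $\cW_N(v)\to\cW(v)$. Such polynomials are dense in $W^{1,p}$, where $\cW$ is continuous. Hence $\limsup W_{n,N}\le\We$ for every discretization.

For the lower bound we use the Marcinkiewicz--Zygmund inequalities~\cite[Ch.~X, \S7]{Zy}, applied in each variable. For a trigonometric polynomial $f$ of degree at most $n$ and $N\ge2n+1$, they read
\begin{equation}\label{eq:MZ}
C_p^{-1}\|f\|_{L^p}^p\le\av{|f|^p}\le C_p\|f\|_{L^p}^p .
\end{equation}
The discrete minimizers $v_n$ with zero mean are therefore bounded in $W^{1,p}$, and we may assume that $v_n\rightharpoonup v$. Put $G_n=\Fb+\nabla v_n$ and $G=\Fb+\nabla v$. Let $\widehat G_n$ be the voxelwise constant extension of the grid values of $G_n$. The densities are bounded below and the phase boundaries have zero volume. It thus suffices to prove
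\begin{equation}\label{eq:lsc}
\liminf\int_DW_i(\widehat G_n)\ge\int_DW_i(G)
\end{equation}
for each closed cube $D$ in the interior of the $i$-th phase.

Suppose that $N-rn\to\infty$, and let $M$ be a minor of order at most $r$. For a fixed trigonometric polynomial $\varphi$ and large $n$, \eqref{eq:exact} and (F1) give
\[
\av{\varphi M(G_n)}=\int_Y\varphi M(G_n)\to\int_Y\varphi M(G).
\]
As $M(\widehat G_n)$ is bounded in $L^{p/r}$, it converges weakly to $M(G)$. Now \eqref{eq:lsc} follows from convexity in the minors.

Suppose that $N/n\to\infty$. Apply \eqref{eq:MZ} to $G_n(\cdot+y)-G_n$, average over $y$ in a voxel, and use Bernstein's inequality. This gives $\|G_n-\widehat G_n\|_{L^p}\le C(n/N)\|G_n\|_{L^p}\to0$, and \eqref{eq:lsc} follows from (F2).

\emph{Necessity in} (i). For $r=1$ the condition always holds, so let $r\ge2$. Suppose that $N-j\le rn$ along a subsequence, for a fixed integer $j\ge1$. Fix an irrational $\beta\in(0,1/(2r))$, and put $l=\lfloor\beta N\rfloor$. Write $N-j=n_1+\dots+n_r$ with integers $n_i$ that differ by at most one, so that $n_i\le n$. Define
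\begin{equation}\label{eq:freq}
k^1=n_1e_1-l(e_2+\dots+e_r),\qquad k^i=n_ie_1+le_i\quad(2\le i\le r),\qquad\phi_i=2\pi k^i\cdot x .
\end{equation}
For large $n$, all entries of these vectors have modulus at most $n$. The limits $\kappa^i=\lim k^i/N$ are not parallel to any nonzero integer vector, and their first $r$ coordinates form a matrix with determinant $\beta^{r-1}$.

Expand $\prod_i\cos\phi_i=2^{-r}\sum_s\cos(\sum_is_i\phi_i)$, where $s\in\{\pm1\}^r$. On the grid, each of the two constant sign vectors gives $\cos(2\pi jx_1)$. Every other term has frequency $\pm2l$ in some variable other than $x_1$. Hence, for any function $\psi$ of $x_1$,
\begin{equation}\label{eq:alias}
\Bigl\langle\psi\prod_i\cos\phi_i\Bigr\rangle_N=2^{1-r}\av{\psi\cos(2\pi jx_1)} .
\end{equation}

Let $\psi=1$ where $\cos(2\pi jx_1)\ge0$, and $\psi=-1$ elsewhere. Let $M$ be the upper left $r\times r$ minor, and let $L$ be the span of the matrices $e_i\otimes\kappa^i$. For $p>r$, the two-phase density
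\[
W(x,F)=|F|^p+\Lambda\dist^2(F,L)-b\,\psi(x_1)M(F)
\]
is admissible and polyconvex of order $r$. Test $\cW_N$ at $\Fb=0$ with $(2\pi N)^{-1}\sum_ie_i\sin\phi_i$. The gradient of this field is $\sum_i\cos\phi_i\,e_i\otimes\kappa^i+o(1)$. By \eqref{eq:alias},
\[
\limsup W_{n,N}(0)\le C-b\,(\beta/2)^{r-1}\,\frac2\pi\le-1
\]
for a suitable $b$ independent of $\Lambda$.

On the other hand, $\We(0)\to0$ as $\Lambda\to\infty$. Indeed, $\We(0)\le0$, so the minimizers are bounded in $W^{1,p}$ and every weak limit $v$ has $\nabla v\in L$. A nonzero Fourier frequency of $v$ would have to be parallel to some $\kappa^i$, so $v$ is constant. By (F1) and $p>r$, the integral of the last term of $W$ tends to zero, and the other terms are nonnegative. Consistency therefore fails for large $\Lambda$.

\emph{Necessity in} (ii). Suppose that $N/n$ is bounded along a subsequence, and choose an integer $q\ge3$ with $N/q\le n/2$. With $k$ ranging over $(1,0)$, $(0,1)$ and $(1,1)$, put
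\[
\varphi(y)=(2\pi)^{-2}\sum_k\cos(2\pi k\cdot y),\qquad A_0=\sum_kk\otimes k .
\]
The matrix $A_0+\nabla^2\varphi=\sum_k(1-\cos2\pi k\cdot y)\,k\otimes k$ vanishes on $\Z^2$ and is positive definite elsewhere. Choose $\delta>0$ so small that $A=A_0-\delta I$ is positive definite, and so is $A+\nabla^2\varphi$ at every point of the $q\times q$ grid except the origin. At the origin it equals $-\delta I$. This grid integrates $\det(A+\nabla^2\varphi)$ exactly, so with $\gamma=\delta^2/(4q^2)$,
\[
\langle f_+(A+\nabla^2\varphi)\rangle_q=\det A-4\gamma .
\]

Regard $2\times2$ matrices as upper left blocks, and write $F'$ for this block of $F\in\R^{d\times d}$. Define
\[
U(F)=f_+(\sym F')+\beta|F|^2+\Lambda|F'-F'^T|^2 ,
\]
with $\beta>0$ so small that $\langle U(A+\nabla^2\varphi)\rangle_q\le\det A-3\gamma$.

We claim that $QU(A)\ge\det A-\gamma$ for large $\Lambda$. If $\int_YU(A+\nabla v)\le\det A$, then $\|\nabla v\|_{L^2}\le C$ and $\|\partial_1v_2-\partial_2v_1\|_{L^2}\le C\Lambda^{-1/2}$. By the Helmholtz decomposition in the variables $(x_1,x_2)$, the block $(\nabla v)'$ is within $C\Lambda^{-1/2}$ in $L^2$ of a Hessian in these variables. Since $|f_+(S)-f_+(S')|\le C(|S|+|S'|)|S-S'|$, the claim follows from (F5), applied on each two-dimensional slice.

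The homogeneous density $W=QU$ is quasiconvex and satisfies $\beta|F|^2\le W\le U$. Thus it is admissible, and $\We(A)=QU(A)\ge\det A-\gamma$. Take a cut-off $\chi\in C_c^\infty((0,1)^d;[0,1])$ equal to one on most of the cell, and test $\cW_N$ with the Fourier truncation to degree $n$ of
\[
\frac qN\,\chi(x)\,(\nabla\varphi)\Bigl(\frac{Nx_1}q,\frac{Nx_2}q\Bigr).
\]
Because $N/q\le n/2$, the truncation error tends to zero in $C^1$. Where $\chi=1$, the grid values of the gradient run periodically through those of $\nabla^2\varphi$ on the $q\times q$ grid, up to $o(1)$. Hence $\limsup W_{n,N}(A)\le\det A-2\gamma<\We(A)$.
\end{proof}

In three dimensions, part (i) asks for slightly more than $3/2$ times as many grid points per direction as the Moulinec--Suquet scheme uses. By part (ii), no fixed factor suffices for all quasiconvex energies.

The lower bound in (i) did not use the upper bound in \eqref{eq:growth}. It remains valid for nonnegative, lower semicontinuous, convex functions of the minors that may take the value $+\infty$. Suppose that such densities are finite and continuous on $\{\det F>0\}$, that two phases meet along a smooth interface, and that \eqref{eq:cell} has a minimizer that is $C^1$ up to the interface in each phase, with Jacobian bounded away from zero. Its Fej\'er means then give the matching upper bound. Indeed, near the interface their deformation gradients approach the rank-one segment between the two traces, along which the determinant is affine and hence positive.

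\subsection{Nearly incompressible materials}

The threshold $3n$ is already relevant for a homogeneous block of rubber.

\begin{proposition}\label{prop:rubber}
Let $d=3$ and $W(F)=W_1(F)+B(\det F-1)^2$, where $W_1$ satisfies \textup{(A2)} and $W_1(F)\ge c|F|^3-C$. Let $\Fb=(1+\delta)^{1/3}I$. There is $C_2$, depending only on $W_1$, such that for $C_2B^{-3/4}\le|\delta|\le1/C_2$ and every discretization with $N\le3n$,
\[
\limsup W_{n,N}(\Fb)\le\tfrac{31}{32}\We(\Fb).
\]
\end{proposition}

\begin{proof}
By (F1) and Jensen's inequality, $\We(\Fb)\ge B\delta^2$. Use the frequencies \eqref{eq:freq} with $r=3$ and $j=0$. Let $b_1,b_2,b_3$ be the basis dual to the vectors $k^i/N$; it is bounded for large $n$. Test with $v=t(2\pi N)^{-1}\sum_ib_{i+1}\sin\phi_i$, with indices taken modulo three. The matrix $\nabla v$ maps $b_i$ to $t\cos\phi_i\,b_{i+1}$, so
\[
\det(\Fb+\nabla v)=1+\delta+t^3\prod_i\cos\phi_i .
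\]
By \eqref{eq:alias}, the product has grid mean $1/4$. With $t^3=-\delta/4$ we get
\[
\cW_N(v)\le C|\delta|^{2/3}+B\bigl(\delta^2+\tfrac12\delta t^3+t^6\bigr)=C|\delta|^{2/3}+\tfrac{15}{16}B\delta^2 .
\]
For large $C_2$, the first term is at most $B\delta^2/32$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the effect of numerical integration on the FFT-based Galerkin method for nonconvex cell problems. The main findings are the following.
\begin{itemize}
\item For a stiff skeleton with a soft filling, the Moulinec--Suquet scheme converges for strains up to the order of the inverse contrast. Beyond it, under compressive loads, the scheme buckles on every sufficiently fine grid, although the material does not.
\item The error in the effective energy does not vanish under refinement. It can be arbitrarily close to the whole energy.
\item A range of convergence independent of the contrast is recovered exactly when $N-2n\to\infty$.
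\item At arbitrary strains, the exact conditions are $N-dn\to\infty$ for polyconvex energies and $N/n\to\infty$ for quasiconvex ones.
\end{itemize}

Several questions remain. In the inconsistent regime we have bounded the discrete energies, but we have not identified their limit. Theorem~\ref{thm:main}(ii) concerns minimizers and gives no rate, and it does not assert that the discrete Hessian is positive near the interface. It would also be useful to know whether the modes of Lemma~\ref{lem:rot} affect predictions of localization in finite-strain plasticity, where tangent moduli can be as small as the stresses.

\section{Comparison with earlier results}\label{sec:comp}

The convergence theorems of~\cite{VZM,S15,S23,YC} assume a material law that is coercive at each point. Any quadrature with positive weights inherits this property, so the grid with $N=2n+1$ is sufficient there. The case $r=1$ of Theorem~\ref{thm:class} is the counterpart of those results for convex energies. The negative results above concern the same discretization, and they show that this theory does not extend to frame-indifferent laws.

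Aliasing is a classical source of instability in Fourier methods for evolution equations~\cite{GHT}. The condition $N>3n$ is Orszag's rule~\cite{Or} for quadratic convection terms; here it arises from the cubic Jacobian, and we prove that it is necessary as well. Spurious modes under compression are also known for enhanced strain finite elements~\cite{WR}. The modes in Lemma~\ref{lem:rot} differ from such hourglass modes in being nonlocal. They are driven from the soft phase along entire grid lines, and for this reason their critical load is set by the soft modulus.

Several tools are borrowed. Lower semicontinuity through minors is due to Morrey and Ball; see~\cite{Dac}. The identification of equilibria given by the implicit function theorem with global minimizers goes back to Zhang~\cite{Zh}. Convexification near rotations by a null Lagrangian appears in Conti et al.~\cite{CDKM}, and Neukamm and Sch\"affner~\cite{NS} used it for homogenization at small loads. Lemma~\ref{lem:point} and Proposition~\ref{prop:exact} are in this tradition, with a quadratic null Lagrangian that the grid integrates exactly. The counterexample in Theorem~\ref{thm:class}(ii) is built on \v{S}ver\'ak's function~\cite{Sv}. The duality argument in Appendix~\ref{app:runge} is the usual one for Runge approximation.

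\appendix

\section{Approximation by conjugate functions}\label{app:runge}

\begin{lemma}\label{lem:runge}
Let $g\ge1$ be an integer and $T\subset(0,1)$ a nonempty open interval. Consider the series \eqref{eq:zeta} that have rapidly decaying coefficients and are real on $[0,1]\setminus T$. Their restrictions to this set are dense in the real space $L^4([0,1]\setminus T)$.
\end{lemma}

\begin{proof}
Expand functions on $[0,1]$ in the orthonormal basis $e^{2\pi\im\xi s}$, $\xi\in g/2+\Z$, and let $\cH$ be the multiplier $-\im\operatorname{sign}\xi$. This operator is real and skew-adjoint. By the theorem of M.~Riesz, it is bounded on $L^p$ for $1<p<\infty$. Let $\mathcal{P}$ be the finite-dimensional space of real functions with frequencies $|\xi|<g/2$. If a real function $b\in C_c^\infty(T)$ is orthogonal to $\mathcal{P}$, then $\zeta=\cH b+\im b$ has the form \eqref{eq:zeta}, with rapidly decaying coefficients, and is real outside $T$.

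Let a real function $f\in L^{4/3}(0,1)$ vanish on $T$ and be orthogonal to all these functions $\cH b$. By duality, it suffices to show that $f=0$. The function $\cH f$ annihilates every $b\in C_c^\infty(T)$ that annihilates $\mathcal{P}$. Hence $\cH f=P$ on $T$ for some $P\in\mathcal{P}$. Now $f+\im(\cH f-P)$ vanishes on $T$, and its spectrum is bounded below. After multiplication by an exponential it belongs to the Hardy space, so it vanishes identically by the theorem of F.~and M.~Riesz~\cite[Ch.~VII]{Zy}. Its real part is $f$.
\end{proof}

\section{Regularity result}\label{app:reg}

We construct the equilibrium used in Proposition~\ref{prop:exact}. Put $G=\Fb-I$ and $\delta=1/\rho$, and write $S_i=DW_i(I+G+\nabla u_i)$. We seek periodic $u_i\in H^3(\Omega_i;\R^d)$ with
\[
\Div S_i=0\ \text{ in }\Omega_i,\qquad u_1=u_2\ \text{ and }\ S_1\nu=\delta S_2\nu\ \text{ on }\Sigma ,
\]
where $\nu$ points out of $\Omega_1$. For $d\le3$, the space $H^2(\Omega_i)$ is an algebra embedded in $C(\overline{\Omega_i})$. Thus $(G,u_i)\mapsto S_i$ is a smooth map into $H^2$ near the origin. The linearized operators $\Div\mathbb{C}_i\nabla$ are coercive by Korn's inequality, and their Dirichlet and traction problems have the standard regularity in Sobolev spaces~\cite[Ch.~4]{McL}.

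The map $u_2\mapsto(\Div\mathbb{C}_2\nabla u_2,\,u_2|_\Sigma)$ is an isomorphism from $H^3(\Omega_2)$ onto $H^1(\Omega_2)\times H^{5/2}(\Sigma)$. By the implicit function theorem, the equation in $\Omega_2$ and the condition $u_2=u_1$ on $\Sigma$ determine $u_2$ as a smooth function of small $(G,u_1)$. The divergence theorem gives $\int_\Sigma S_2\nu=0$.

Normalize $u_1$ to have zero mean, and consider the smooth map
\[
(G,\delta,u_1)\mapsto\bigl(\Div S_1,\ (S_1-\delta S_2)\nu\bigr).
\]
It takes values in the space of pairs $(f,t)\in H^1(\Omega_1)\times H^{3/2}(\Sigma)$ with $\int_{\Omega_1}f=\int_\Sigma t$. Its derivative with respect to $u_1$ at the origin is the linear traction problem of the skeleton. By (A1), the only periodic infinitesimal rigid motions are translations, so this derivative is an isomorphism.

A second application of the implicit function theorem gives $u_1$, and hence $u_2$, as smooth functions of $(G,\delta)$ near $(0,0)$. They vanish when $G=0$, and the derivative of $u_1$ with respect to $G$ at the origin, in the direction $E$, is $u^E$. Consequently,
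\[
\|u_1\|_{H^3}+\|u_2\|_{H^3}\le C\eps,\qquad\|u_1-\eps u^E\|_{H^3}\le C\eps(\eps+\delta).
\]
The function $u$ equal to $u_i$ in $\Omega_i$ is Lipschitz, its gradient is uniformly continuous in each phase, and its stress is divergence-free on $Y$. Since $DV_1(\cE(F))=\mathbb{C}_1(F-I)+O(|F-I|^2)$, the estimates \eqref{eq:exp} follow.

\end{document}
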